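\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.75cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\aff}{\mathbf{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{propositionA}[theoremA]{Proposition}
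\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions*}{Conventions}
\numberwithin{equation}{section}

\begin{document}

\title[Hodge numbers of derived equivalent varieties]{Hodge numbers of derived equivalent varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Derived equivalences, Hodge numbers, abelian schemes, infinitesimal group schemes, positive characteristic}
\subjclass[2020]{Primary: 14F08, Secondary: 14G17, 14J30, 14L15}

\begin{abstract}
We determine exactly how the Hodge diamonds of two derived equivalent threefolds can differ in odd characteristic: the differences form a lattice of rank two, on which the jumps of $h^{0,1}$ and $h^{1,0}$ are free coordinates. More generally, in every positive characteristic and every dimension $n\geq 3$, we realize every difference of Hodge diamonds which is compatible with connectedness and Serre duality and which preserves the Hochschild sums and the Euler characteristics $\chi(\Omega^i)$. For $n\geq 4$, it follows that the four corners of the diamond are the only Hodge numbers which are derived invariants. The examples are dual abelian schemes over a curve, obtained from isotrivial families by dividing by an infinitesimal subgroup scheme.
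\end{abstract}

\maketitle

\section*{Introduction}

Mukai's duality for abelian varieties \cite{Mukai81} showed that non-isomorphic smooth projective varieties may have equivalent derived categories of coherent sheaves. A basic problem since then has been to compare the Hodge numbers $h^{i,j}(X)=\dim H^j(X,\Omega^i_X)$ of two such varieties. Over the complex numbers they are conjectured to agree. Popa and Schnell proved this for $h^{0,1}$ and $h^{1,0}$ in any dimension, and deduced it for all the Hodge numbers of threefolds \cite{PopaSchnell}.

\medskip

In characteristic $p>0$, part of this picture survives. Derived equivalent varieties have isogenous Albanese varieties \cite{Honigs}. Antieau and Bragg showed that the Hodge numbers of surfaces are derived invariants, and so are the Euler characteristics $\chi(\Omega^i)$ of threefolds \cite{AntieauBragg}. In dimension at most $p$, Hochschild homology recovers the \emph{Hochschild sums} $\sum_{i-j=c}h^{i,j}$ \cite{AntieauVezzosi}. On the other hand, Addington and Bragg found a pair of derived equivalent threefolds in characteristic $3$ with different Hodge numbers \cite{AddingtonBragg}. In an appendix to their article, Petrov showed that $h^{0,3}$ is not a derived invariant in any positive characteristic, using varieties of higher dimension. To our knowledge, the literature contains no three-dimensional example for $p\neq 3$, and does not decide whether the Hodge numbers of derived equivalent threefolds stay within a bounded distance of each other.

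\medskip

This leads to a construction problem: \emph{which arrays of integers are the difference of the Hodge diamonds of two derived equivalent varieties?} The analogous problem for the diamond of a single variety has been solved modulo an arbitrary integer \cite{PaulsenSchreieder,vDdBPaulsen}. We show that differences can be prescribed exactly. Let $k$ be an algebraically closed field of characteristic $p>0$.

\begin{theoremA}\label{thmA}
Let $n\geq 3$ and let $(d^{i,j})_{0\leq i,j\leq n}$ be integers such that
\begin{enumerate}[(i)]
\item $d^{0,0}=0$,
\item $d^{i,j}=d^{n-i,n-j}$ for all $i,j$,
\item $\sum_{i-j=c}d^{i,j}=0$ for every $c$,
\item $\sum_j(-1)^jd^{i,j}=0$ for every $i$.
\end{enumerate}
Then there exist derived equivalent smooth projective varieties $X$ and $Y$ of dimension $n$ over $k$ with
\[
h^{i,j}(X)-h^{i,j}(Y)=d^{i,j}\quad\text{for all } i,j.
\]
They can be chosen of Kodaira dimension one, and related by a universal homeomorphism $Y\to X$.
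\end{theoremA}

Conditions (i) and (ii) express connectedness and Serre duality. By the results recalled above, (iii) is necessary when $n\leq p$, and (iv) is necessary when $n=3$. The construction problem is therefore completely solved for threefolds in odd characteristic.

\begin{corollaryA}\label{corB}
For every $(a,b)\in\Z^2$, there exist derived equivalent smooth projective threefolds $X$ and $Y$ over $k$ for which the differences $h^{i,j}(X)-h^{i,j}(Y)$ are as follows:
\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $i=0$ & $i=1$ & $i=2$ & $i=3$ \\ \hline
$j=3$ & $0$ & $-a$ & $b$ & $0$ \\ \hline
$j=2$ & $a$ & $-a-b$ & $0$ & $a$ \\ \hline
$j=1$ & $a$ & $0$ & $-a-b$ & $a$ \\ \hline
$j=0$ & $0$ & $b$ & $-a$ & $0$ \\ \hline
\end{tabular}
\end{center}
\medskip
If $p\geq 3$, the differences for any pair of derived equivalent smooth projective threefolds are of this form.
\end{corollaryA}

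For $n\geq4$, and for threefolds in characteristic $2$, we only claim that conditions (i)--(iv) are sufficient. We do not study the behavior of $\chi(\Omega^i)$ for $n\geq 4$, and the Hochschild--Kostant--Rosenberg spectral sequence, on which the necessity of (iii) relies, may fail to degenerate in small characteristic \cite{ABM}. Sufficiency is nevertheless enough to decide the invariance of each individual Hodge number in dimension at least four.

\begin{corollaryA}\label{corC}
Let $n\geq 4$ and $0\leq i,j\leq n$. Then $h^{i,j}$ is a derived invariant of smooth projective varieties of dimension $n$ over $k$ if and only if $i,j\in\{0,n\}$. In all other cases, its jump under derived equivalences is unbounded.
\end{corollaryA}

Since the dimension of the Picard scheme is a derived invariant, a jump of $h^{0,1}$ must come from its non-reduced structure. In our examples, the excess tangent directions of the Picard scheme are exchanged with vector fields, in arbitrary amounts.

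\begin{propositionA}\label{propD}
For all integers $r,r'\geq 0$, there exist derived equivalent smooth projective threefolds $X$ and $Y$ over $k$, whose Picard schemes have the same dimension $g$, such that
\begin{itemize}
\item $h^1(\OO_X)=g+r$ and $h^0(T_X)=r'$,
\item $h^1(\OO_Y)=g+r'$ and $h^0(T_Y)=r$.
\end{itemize}
In particular, neither the reducedness of the Picard scheme nor the absence of vector fields is a derived invariant of threefolds, in any positive characteristic.
\end{propositionA}

Let us outline the proofs. Section \ref{sec:prelim} collects the known derived invariants, together with some facts on abelian schemes and on twisted forms of $\balpha_p$.

\medskip

In Section \ref{sec:families}, we take the fiber product of two isotrivial supersingular elliptic surfaces over a curve $C$ and divide it by a moving infinitesimal subgroup of order $p$. This is a twisted form of the family of Moret-Bailly \cite{MoretBailly}. The quotient is derived equivalent to its dual by a theorem of Mukai \cite{Mukai87}. The idea of comparing the Hodge numbers of an abelian scheme and of its dual is already present, for isotrivial families, in Petrov's appendix to \cite{AddingtonBragg}. In our case the two Lie algebras are
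\[
L\delta\oplus L^{-p}\qquad\text{and}\qquad L\oplus L^{-p}\delta,
\]
where $L$ is an ample line bundle and $\delta$ is a torsion line bundle. The difference of the Hodge polynomials then factors, and depends only on how twisting by $\delta$ changes the number of sections of finitely many line bundles on $C$.

\medskip

In Section \ref{sec:prescribing}, a variant of the Godeaux--Serre construction \cite{Serre} provides curves on which these changes are arbitrary. We then check that the resulting polynomials exhaust the lattice defined by (i)--(iv), and prove the four statements above.

\begin{conventions*}
Varieties and curves are integral schemes over $k$. Two smooth projective varieties are \emph{derived equivalent} if there is a $k$-linear exact equivalence between their bounded derived categories of coherent sheaves. The \emph{Hodge polynomial} of $X$ is $h_X=\sum h^{i,j}(X)x^iy^j$. Tensor products of line bundles are written multiplicatively. For a vector bundle $N$, we denote by $\V(N)$ the vector group whose sheaf of sections is $N$.
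\end{conventions*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Derived invariants}

The following results are only needed for the converse statements in Corollaries \ref{corB} and \ref{corC}.

\begin{theorem}\label{thm:invariants}
Let $X$ and $Y$ be derived equivalent smooth projective varieties of dimension $n$.
\begin{enumerate}
\item We have $h^0(\omega_X)=h^0(\omega_Y)$.
\item If $n\leq p$, then $\sum_{i-j=c}h^{i,j}(X)=\sum_{i-j=c}h^{i,j}(Y)$ for every $c$.
\item If $n\leq 3$, then $\chi(\Omega^i_X)=\chi(\Omega^i_Y)$ for every $i$.
\end{enumerate}
\end{theorem}

Assertion (1) is part of the derived invariance of the canonical ring \cite{Orlov}. Assertion (2) combines the derived invariance of Hochschild homology with the degeneration of the Hochschild--Kostant--Rosenberg spectral sequence for smooth proper varieties of dimension at most $p$ \cite{AntieauVezzosi}. Assertion (3) is proved in \cite{AntieauBragg}.

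\subsection{Abelian schemes}

Let $C$ be a smooth projective curve, let $f\colon B\to C$ be an abelian scheme and let $\widehat B$ be its dual. We write $\Lie B$ for the relative Lie algebra, a vector bundle on $C$. There are canonical isomorphisms
\begin{equation}\label{eq:abelian}
\Omega^1_{B/C}\simeq f^*(\Lie B)^\vee,\qquad R^jf_*\OO_B\simeq\textstyle\bigwedge^j\Lie\widehat B;
\end{equation}
see \cite[\S 2.5 and \S 5.1]{BBM}. If an isogeny has kernel $G$, then the kernel of the dual isogeny is the Cartier dual of $G$. An abelian scheme of relative dimension one is canonically isomorphic to its dual.

\begin{theorem}[{\cite[Theorem 1.1]{Mukai87}}]\label{thm:mukai}
The Poincar\'e bundle on $B\times_C\widehat B$ defines a derived equivalence between $B$ and $\widehat B$.
\end{theorem}

\subsection{Twisted forms of \texorpdfstring{$\balpha_p$}{alpha p}}

For a line bundle $N$ on $C$, let $\balpha_N$ be the kernel of the relative Frobenius morphism $\V(N)\to\V(N^p)$. It is Zariski-locally isomorphic to $\balpha_p$, and its Lie algebra is $N$. The self-duality of $\balpha_p$ is given by the pairing $(u,v)\mapsto\sum_{i<p}(uv)^i/i!$, which only depends on the product $uv$. Hence the Cartier dual of $\balpha_N$ is $\balpha_{N^{-1}}$.

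\begin{lemma}\label{lem:fourterm}
Let $B\to B'$ be an isogeny of abelian schemes over $C$ with kernel $\balpha_N$. There is a natural exact sequence of vector bundles
\[
0\longrightarrow N\longrightarrow\Lie B\longrightarrow\Lie B'\longrightarrow N^p\longrightarrow 0,
\]
compatible with base change.
\end{lemma}

\begin{proof}
Let $K$ be the quotient of $B\times_C\V(N)$ by the antidiagonal copy of $\balpha_N$. It is a smooth commutative group scheme over $C$, and it lies in two exact sequences
\[
0\to\V(N)\to K\to B'\to0,\qquad 0\to B\to K\to\V(N^p)\to0 .
\]
Both kernels are smooth, so both sequences remain exact on Lie algebras. The subgroups $B$ and $\V(N)$ of $K$ both contain $\balpha_N$, whose Lie algebra is that of $\V(N)$. We obtain subbundles $N\subset\Lie B\subset\Lie K$ with $\Lie K/N=\Lie B'$ and $\Lie K/\Lie B=N^p$, as required.
\end{proof}

\subsection{Twisted elliptic curves}\label{sec:twists}

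Let $E$ be an elliptic curve with an automorphism of order $m$ prime to $p$, fixing the origin. The group it generates acts faithfully on $\Lie E$. We identify this group with $\bmu_m$ so that it acts on $\Lie E$ by scalar multiplication.

Let $\delta$ be a line bundle on $C$ with a trivialization of $\delta^m$. The local generators $e$ of $\delta$ such that $e^m=1$ form a $\bmu_m$-torsor $T_\delta\to C$, for the action $\zeta\cdot e=\zeta^{-1}e$. The quotient
\[
E_\delta=(T_\delta\times E)/\bmu_m
\]
by the diagonal action is a projective abelian scheme over $C$, and $\Lie E_\delta\simeq\delta$.

\medskip

For the rest of the article, we fix two such pairs $(E,m)$ and $(E',m')$.
\begin{itemize}
\item If $p$ is odd, $E$ is any supersingular elliptic curve and $m=2$. If $p=2$, $E$ is the supersingular curve $y^2+y=x^3$ and $m=3$.
\item If $p\neq3$, $E'$ is the curve $y^2+y=x^3$ and $m'=3$. If $p=3$, $E'$ is the curve $y^2=x^3-x$ and $m'=4$.
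\end{itemize}
In all cases, the Frobenius kernel of $E$ is $\balpha_p$, the integer $m$ divides $p+1$, and $m'\geq3$.

\section{Twisted Moret-Bailly families and their Hodge numbers}\label{sec:families}

\subsection{The construction}

We fix an integer $n\geq3$.

\begin{definition}\label{def:datum}
A \emph{datum} consists of a smooth projective curve $C$ together with
\begin{enumerate}
\item a line bundle $M$ of positive degree,
\item line bundles $\delta_1,\delta_2$ with trivializations of their $m$-th powers,
\item line bundles $\eta_1,\dots,\eta_{n-3}$ with trivializations of their $m'$-th powers,
\item sections $t_1\in H^0(C,M\delta_1^{-1})$ and $t_2\in H^0(C,M\delta_2^{-1})$ without common zero.
\end{enumerate}
We then set $L=M^p$ and $\delta=\delta_1\delta_2$.
\end{definition}

Given a datum, consider the abelian scheme $P=E_{\delta_1}\times_CE_{\delta_2}$. Since the automorphisms of $\balpha_p$ are the scalars, the Frobenius kernel of $P$ is $\balpha_{\delta_1}\times_C\balpha_{\delta_2}$. As $m$ divides $p+1$, we have $\delta_i^{-p}=\delta_i$, so that $t_i^p$ is a section of $L\delta_i$. We get a subbundle
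\[
(t_1^p,t_2^p)\colon L^{-1}\longrightarrow\delta_1\oplus\delta_2=\Lie P,
\]
and hence a closed subgroup scheme $\balpha_{L^{-1}}\subset P$. We define
\[
A=P/\balpha_{L^{-1}},\qquad W=E'_{\eta_1}\times_C\dots\times_CE'_{\eta_{n-3}},
\]
where $W=C$ if $n=3$, and finally
\begin{equation}\label{eq:XY}
X=A\times_CW,\qquad Y=\widehat A\times_CW.
\end{equation}

\begin{lemma}\label{lem:equivalent}
The schemes $X$ and $Y$ are derived equivalent smooth projective varieties of dimension $n$. There are universal homeomorphisms $Y\to P\times_CW\to X$.
\end{lemma}

\begin{proof}
Both are abelian schemes of relative dimension $n-1$ over $C$. Since $W$ is self-dual, $Y$ is the dual of $X$ and Theorem \ref{thm:mukai} applies. The isogeny $P\to A$ has kernel $\balpha_{L^{-1}}$, and its dual $\widehat A\to\widehat P=P$ has kernel $\balpha_L$. Both are thus finite universal homeomorphisms. Finally, $\widehat A$ is finite over $P$ and $A$ is finite over the Frobenius twist of $P$, which gives projectivity.
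\end{proof}

\begin{remark}\label{rem:MB}
Let $\proj^1$ be the variety of lines in $\Lie(E^2)=k^2$. The family of Moret-Bailly \cite{MoretBailly} is
\[
\mathcal A=(E^2\times\proj^1)/\balpha_{\OO(-1)}\longrightarrow\proj^1 .
\]
The group $\Gamma=\bmu_m^2$ acts diagonally on $E^2\times\proj^1$ and preserves $\balpha_{\OO(-1)}$. So it acts on $\mathcal A$ and on $\widehat{\mathcal A}$, compatibly with its action on $\proj^1$.

On the $\Gamma$-torsor $T=T_{\delta_1}\times_CT_{\delta_2}$, the bundle $\delta_i$ has a tautological generator $e_i$, and $P$ becomes $E^2\times T$. Write $t_i=\tau_ie_i^{-1}$, where $\tau_i$ is a section of the pullback of $M$. Then $t_i^p=\tau_i^pe_i$. The subbundle $L^{-1}$ therefore corresponds to the $\Gamma$-equivariant morphism
\[
\varphi=(\tau_1^p:\tau_2^p)\colon T\longrightarrow\proj^1,
\]
whose differential vanishes. Quotients and duals commute with base change, so
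\[
A=(T\times_{\proj^1}\mathcal A)/\Gamma,\qquad\widehat A=(T\times_{\proj^1}\widehat{\mathcal A})/\Gamma .
\]
\end{remark}

\subsection{Lie algebras and cotangent bundles}

The next statement is the source of the asymmetry between $X$ and $Y$: duality moves the torsion bundle $\delta$ from the positive summand of the Lie algebra to the negative one.

\begin{proposition}\label{prop:Lie}
There are isomorphisms
\[
\Lie A\simeq L\delta\oplus L^{-p},\qquad\Lie\widehat A\simeq L\oplus L^{-p}\delta .
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:fourterm}, applied to $P\to A$ and to $\widehat A\to P$, gives exact sequences
\begin{gather*}
0\to L^{-1}\to\delta_1\oplus\delta_2\to\Lie A\to L^{-p}\to0,\\
0\to L\to\Lie\widehat A\to\delta_1\oplus\delta_2\to L^p\to0 .
\end{gather*}
The determinant of $\delta_1\oplus\delta_2$ is $\delta$. Hence the cokernel of $L^{-1}\to\delta_1\oplus\delta_2$ is $L\delta$, and the kernel of $\delta_1\oplus\delta_2\to L^p$ is $L^{-p}\delta$. We obtain
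\[
0\to L\delta\to\Lie A\to L^{-p}\to0,\qquad 0\to L\to\Lie\widehat A\to L^{-p}\delta\to0 .
\]

It remains to split these two sequences. By Remark \ref{rem:MB}, each of them is obtained from the corresponding $\Gamma$-equivariant sequence on $\proj^1$ by pulling back to $T$ and descending to $C$. On $\proj^1$ we have an extension of $\OO(-p)$ by $\OO(1)$, which splits because $H^1(\proj^1,\OO(p+1))=0$. Since the order of $\Gamma$ is prime to $p$, averaging makes the splitting equivariant. Its pullback to $T$ then descends to $C$.
\end{proof}

\begin{lemma}\label{lem:cotangent}
Let $f\colon B\to C$ be one of the abelian schemes $X$ and $Y$. Then
\[
\Omega^1_B\simeq f^*\big(\omega_C\oplus(\Lie B)^\vee\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:abelian}, it suffices to find a section of $\Omega^1_B\to\Omega^1_{B/C}$. Such sections for the factors of a fiber product over $C$ induce one for the product. So we may treat $A$, $\widehat A$ and $E'_{\eta_s}$ separately.

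Set $A_T=T\times_{\proj^1}\mathcal A$, with projection $\pi\colon A_T\to\mathcal A$. Since $d\varphi=0$, the map $\pi^*\Omega^1_{\mathcal A}\to\Omega^1_{A_T}$ vanishes on the forms coming from $\proj^1$. It thus factors through $\pi^*\Omega^1_{\mathcal A/\proj^1}=\Omega^1_{A_T/T}$, and gives a section of $\Omega^1_{A_T}\to\Omega^1_{A_T/T}$. This section is $\Gamma$-equivariant, so it descends along the \'etale cover $A_T\to A$. The same argument applies to $\widehat A$. For $E'_{\eta_s}$, we descend the section given by the product structure of $T_{\eta_s}\times E'$.
\end{proof}

\subsection{Hodge polynomials}

Let $\mathcal E=\{-1,0,1\}^{n-3}$, which has a single element if $n=3$. For $\epsilon\in\mathcal E$, we denote by $i(\epsilon)$ the number of entries equal to $-1$ and by $j(\epsilon)$ the number of entries equal to $1$. We set $\eta^\epsilon=\prod_s\eta_s^{\epsilon_s}$ and
\begin{equation}\label{eq:ab}
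a_\epsilon=h^0(C,L\eta^\epsilon)-h^0(C,L\delta\eta^\epsilon),\qquad
b_\epsilon=h^0(C,L^p\eta^\epsilon)-h^0(C,L^p\delta^{-1}\eta^\epsilon).
\end{equation}
For $i,j\geq0$ with $i+j\leq n-3$, we also introduce the polynomials
\begin{equation}\label{eq:UV}
\begin{aligned}
U_{i,j}&=(x^iy^{j+1}-x^{j+2}y^i)(1+xy)^{n-3-i-j},\\
V_{i,j}&=(x^{i+1}y^j-x^{j+1}y^{i+1})(1+xy)^{n-3-i-j}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:difference}
The varieties \eqref{eq:XY} satisfy
\[
h_X-h_Y=(1-xy)(1+y)\sum_{\epsilon\in\mathcal E}\big(a_\epsilon U_{i(\epsilon),j(\epsilon)}+b_\epsilon V_{i(\epsilon),j(\epsilon)}\big).
\]
\end{proposition}

\begin{proof}
We compute in the group ring of $\Pic(C)$ with coefficients in $\Z[x,y]$. The functions $h^0$, $h^1$ and $\chi$ on $\Pic(C)$ extend to $\Z[x,y]$-linear forms on this ring. A bar denotes the $\Z[x,y]$-linear ring involution sending each line bundle to its inverse.

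Let $B$ be $X$ or $Y$. By Proposition \ref{prop:Lie}, we can write $\Lie B=\bigoplus N_s$ and $\Lie\widehat B=\bigoplus N'_s$ as sums of line bundles. Put
\[
\Theta_B=\prod_s(1+xN_s^{-1})(1+yN'_s).
\]
The Leray spectral sequence of a coherent sheaf for $B\to C$ degenerates, because $C$ is a curve. Lemma \ref{lem:cotangent}, the projection formula and \eqref{eq:abelian} therefore give
\begin{equation}\label{eq:leray}
h_B=(h^0+yh^1)\big((1+x\omega_C)\Theta_B\big).
\end{equation}
For a line bundle $N$ we have, using Serre duality in the second equality,
\[
(h^0+yh^1)(N)=(1+y)h^0(N)-y\chi(N),\qquad
(h^0+yh^1)(\omega_CN)=(1+y)h^0(N^{-1})+\chi(\omega_CN).
\]
Euler characteristics only depend on degrees, and the summands of $\Lie X$ have the same degrees as those of $\Lie Y$. So these terms cancel in the difference. Setting $\Theta=\Theta_X-\Theta_Y$, we get
\begin{equation}\label{eq:h0}
h_X-h_Y=(1+y)\,h^0\big(\Theta+x\overline\Theta\big).
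\end{equation}

Next, we factor $\Theta$. Let
\[
\rho=xL^p+yL^{-p}\delta,\qquad\sigma=xL^{-1}\delta^{-1}+yL,\qquad w=\prod_{s=1}^{n-3}(1+x\eta_s^{-1})(1+y\eta_s).
\]
By Proposition \ref{prop:Lie},
\begin{align*}
\Theta_X&=(1+xL^p)(1+yL^{-p}\delta)\cdot(1+xL^{-1}\delta^{-1})(1+yL)\cdot w\\
&=(1+xy\delta+\rho)(1+xy\delta^{-1}+\sigma)\,w,\\
\Theta_Y&=(1+xL^p\delta^{-1})(1+yL^{-p})\cdot(1+xL^{-1})(1+yL\delta)\cdot w\\
&=(1+xy\delta^{-1}+\rho\delta^{-1})(1+xy\delta+\sigma\delta)\,w .
\end{align*}
The terms containing both $\rho$ and $\sigma$ cancel in the difference, and so do those containing neither. What remains is
\[
\Theta=(1-xy)\big(\rho(1-\delta^{-1})+\sigma(1-\delta)\big)w=(1-xy)(yu+xv-x\overline u-y\overline v)\,w,
\]
where $u=L(1-\delta)$ and $v=L^p(1-\delta^{-1})$. The line bundles occurring in $\overline u$ and $\overline v$ have negative degree, while those occurring in $w$ have degree zero. Their products have no sections, so \eqref{eq:h0} becomes
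\[
h_X-h_Y=(1-xy)(1+y)\,h^0\big((yu+xv)w-(x^2u+xyv)\overline w\big).
\]
Finally, expanding $w=\prod_s(1+xy+x\eta_s^{-1}+y\eta_s)$ gives
\[
w=\sum_{\epsilon}x^{i(\epsilon)}y^{j(\epsilon)}(1+xy)^{n-3-i(\epsilon)-j(\epsilon)}\eta^\epsilon,\qquad
\overline w=\sum_{\epsilon}x^{j(\epsilon)}y^{i(\epsilon)}(1+xy)^{n-3-i(\epsilon)-j(\epsilon)}\eta^\epsilon .
\]
Since $h^0(u\eta^\epsilon)=a_\epsilon$ and $h^0(v\eta^\epsilon)=b_\epsilon$, the formula follows.
\end{proof}

\section{Prescribing the differences}\label{sec:prescribing}

\subsection{Curves with prescribed spaces of sections}

Let $H$ be a finite abelian group of order prime to $p$, and let $D=\langle M\rangle\times H$, where $\langle M\rangle$ is infinite cyclic. We write $D$ multiplicatively. The \emph{weight} of an element $M^dh$, with $h\in H$, is the integer $d$.

\begin{lemma}\label{lem:curve}
Let $S$ be a $D$-graded polynomial ring over $k$, in finitely many homogeneous variables of positive weight. Let $t_1,t_2$ be two distinct variables, and let $N$ be an integer at least equal to their weights. Then there exist a smooth projective curve $C$ of genus at least two and a homomorphism $D\to\Pic(C)$, $\lambda\mapsto\OO_C(\lambda)$, such that
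\begin{enumerate}
\item $\OO_C(M)$ has positive degree,
\item $H^0(C,\OO_C(\lambda))\simeq S_\lambda$ for every $\lambda$ of weight at most $N$,
\item the sections corresponding to $t_1$ and $t_2$ have no common zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (2) in weight zero implies that $H$ embeds in $\Pic(C)$. After replacing $H$ by $H\times(\Z/m\Z)^3$, the condition on the genus is thus automatic.

Choose generators $\lambda_1,\dots,\lambda_r$ of $D$ of weight greater than $N$, for instance $M^{N+1}$ and the $M^{N+2}h$ for $h\in H$. Let $S'$ be obtained from $S$ by adjoining two variables $z_\nu,z'_\nu$ of degree $\lambda_\nu$ for each $\nu$. The smooth diagonalizable group $\mathbf T$ with character group $D$ acts on $\Spec S'=\aff^{e+1}$. The geometric quotient of $\aff^{e+1}\setminus\{0\}$ is the projective variety
\[
Z=\Proj\bigoplus_{d\geq0}S'_{M^d},
\]
of dimension $e$.

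Let $\Omega\subset\aff^{e+1}$ be the complement of the codimension two subspaces $\{t_1=t_2=0\}$ and $\{z_\nu=z'_\nu=0\}$, and let $Z^\circ\subset Z$ be its image. This is an open subset whose complement has codimension two. If we invert one variable in each pair $\{z_\nu,z'_\nu\}$, the resulting ring has a homogeneous unit in every degree. Hence $\Omega\to Z^\circ$ is a $\mathbf T$-torsor, and $Z^\circ$ is smooth.

For $q>N$ sufficiently divisible, the space $S'_{M^q}$ defines a projective embedding of $Z$. By Bertini's theorem, general elements $g_1,\dots,g_{e-1}$ of this space cut out a smooth projective scheme $C\subset Z^\circ$ of pure dimension one. The ring $R=S'/(g_1,\dots,g_{e-1})$ is then a complete intersection of dimension two, and $\Spec R\setminus\{0\}$ is a $\mathbf T$-torsor over $C$. The direct image of its structure sheaf is a sum of line bundles $\bigoplus_{\lambda\in D}\OO_C(\lambda)$, which defines the homomorphism $D\to\Pic(C)$. Since $R$ has depth two at the origin,
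\[
R=H^0(\Spec R\setminus\{0\},\OO)=\bigoplus_{\lambda\in D}H^0(C,\OO_C(\lambda)).
\]
The new variables and the equations all have weight greater than $N$, so $R_\lambda=S_\lambda$ in weight at most $N$. This proves (2), and shows that $C$ is connected. Property (1) holds because $\OO_C(M^q)$ is very ample, and (3) holds because $C\subset Z^\circ$.
\end{proof}

\begin{proposition}\label{prop:prescribed}
Every family of integers $(a_\epsilon,b_\epsilon)_{\epsilon\in\mathcal E}$ arises, through \eqref{eq:ab}, from a datum whose curve has genus at least two.
\end{proposition}

\begin{proof}
Take $H=(\Z/m\Z)^2\times(\Z/m'\Z)^{n-3}$, with standard generators $\delta_1,\delta_2,\eta_1,\dots,\eta_{n-3}$, and set $L=M^p$ and $\delta=\delta_1\delta_2$ in $D$. Let $S$ be a graded polynomial ring having variables $t_i$ of degree $M\delta_i^{-1}$ for $i=1,2$. Lemma \ref{lem:curve}, applied with $N=p^2$, yields a datum for which the integers \eqref{eq:ab} are
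\[
a_\epsilon(S)=\dim S_{L\eta^\epsilon}-\dim S_{L\delta\eta^\epsilon},\qquad
b_\epsilon(S)=\dim S_{L^p\eta^\epsilon}-\dim S_{L^p\delta^{-1}\eta^\epsilon}.
\]
It remains to choose $S$. We start from $k[t_1,t_2]$.

Since $m'\geq3$, the elements $L\eta^\epsilon$ and $L\delta\eta^\epsilon$ of $D$, for $\epsilon\in\mathcal E$, are pairwise distinct. They have weight $p$, and adjoining a variable of weight $p$ creates exactly one new monomial of that weight. So a new variable of degree $L\eta^\epsilon$ raises $a_\epsilon(S)$ by one, a new variable of degree $L\delta\eta^\epsilon$ lowers it by one, and neither affects $a_{\epsilon'}(S)$ for $\epsilon'\neq\epsilon$. After finitely many steps, all the $a_\epsilon(S)$ have the required values.

In the same way, we then adjust the $b_\epsilon(S)$ by adjoining variables of degree $L^p\eta^\epsilon$ or $L^p\delta^{-1}\eta^\epsilon$. These have weight $p^2>p$, so the $a_\epsilon(S)$ do not change.
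\end{proof}

\subsection{The lattice of differences}

Let $\Lambda_n\subset\Z[x,y]$ be the group of polynomials $\sum d^{i,j}x^iy^j$ whose coefficients satisfy the conditions of Theorem \ref{thmA}. Let $\mathcal Q_n$ be the group of polynomials $Q\in\Z[x,y]$ without constant term such that
\begin{equation}\label{eq:antisym}
x^{n-1}y^{n-2}\,Q(x^{-1},y^{-1})=-Q(x,y).
\end{equation}

\begin{lemma}\label{lem:lattice}
We have $\Lambda_n=(1-xy)(1+y)\,\mathcal Q_n$, and the group $\mathcal Q_n$ is generated by the polynomials $U_{i,j}$ and $V_{i,j}$ of \eqref{eq:UV}.
\end{lemma}

\begin{proof}
For a polynomial $\Delta\in\Z[x,y]$, conditions (i)--(iv) read
\[
\Delta(0,0)=0,\qquad (xy)^n\Delta(x^{-1},y^{-1})=\Delta(x,y),\qquad\Delta(x,x^{-1})=0,\qquad\Delta(x,-1)=0 .
\]
The second one includes the bound $n$ on the degree in each variable. The last two hold if and only if $\Delta=(1-xy)(1+y)Q$ for some $Q\in\Z[x,y]$. The first two then say that $Q$ belongs to $\mathcal Q_n$.

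Substitution in \eqref{eq:UV} shows that $U_{i,j}$ and $V_{i,j}$ belong to $\mathcal Q_n$. Their homogeneous parts of lowest degree are $x^iy^{j+1}$ and $x^{i+1}y^j$ respectively. Every monomial of total degree between $1$ and $n-2$ arises in this way. Given $Q\in\mathcal Q_n$, we can therefore remove all its terms of degree at most $n-2$, in order of increasing degree, by subtracting an integral combination of the $U_{i,j}$ and $V_{i,j}$. Relation \eqref{eq:antisym} exchanges the total degrees $t$ and $2n-3-t$, one of which is at most $n-2$. Hence the remainder is zero.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thmA}]
Every pair $(i,j)$ of non-negative integers with $i+j\leq n-3$ equals $(i(\epsilon),j(\epsilon))$ for some $\epsilon\in\mathcal E$. By Lemma \ref{lem:lattice}, there are thus integers $a_\epsilon,b_\epsilon$ such that
\[
\sum_{i,j} d^{i,j}x^iy^j=(1-xy)(1+y)\sum_{\epsilon\in\mathcal E}\big(a_\epsilon U_{i(\epsilon),j(\epsilon)}+b_\epsilon V_{i(\epsilon),j(\epsilon)}\big).
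\]
Proposition \ref{prop:prescribed} provides a datum realizing these integers. By Proposition \ref{prop:difference}, the associated varieties $X$ and $Y$ have the required differences of Hodge numbers. By Lemma \ref{lem:equivalent}, they are derived equivalent and there is a universal homeomorphism $Y\to X$. Finally, Lemma \ref{lem:cotangent} and Proposition \ref{prop:Lie} show that their canonical bundles are pulled back from a line bundle on $C$ of degree $\deg\omega_C+(p-1)\deg L>0$. So both have Kodaira dimension one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
By Lemma \ref{lem:lattice}, the elements of $\Lambda_3$ are the polynomials
\[
(1-xy)(1+y)\big(a(y-x^2)+b(x-xy)\big),\qquad (a,b)\in\Z^2 .
\]
Their coefficients are those displayed in the table, and all of them occur by Theorem \ref{thmA}. Conversely, let $X$ and $Y$ be derived equivalent threefolds and assume $p\geq3$. Then $h_X-h_Y$ belongs to $\Lambda_3$, by Serre duality and assertions (2) and (3) of Theorem \ref{thm:invariants}.
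\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
We have $h^{0,0}=h^{n,n}=1$, and $h^{0,n}=h^{n,0}$ is a derived invariant by Theorem \ref{thm:invariants}(1). Let $(i,j)$ be any other pair. By Serre duality, we may assume that $i+j\leq n$. Since $\Lambda_n$ is a group, by Theorem \ref{thmA} it suffices to find one element of $\Lambda_n$ with $d^{i,j}\neq0$.

For $r,s\geq0$ with $1\leq r+s\leq n-2$, Lemma \ref{lem:lattice} shows that $\Lambda_n$ contains
\[
(1+y-xy-xy^2)\big(x^ry^s-x^{n-1-r}y^{n-2-s}\big).
\]
We choose $(r,s)$ according to the following table, whose last column gives the coefficient of $x^iy^j$.
\medskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Case & $(r,s)$ & $d^{i,j}$ \\ \hline
$1\leq i+j\leq n-2$ & $(i,j)$ & $1$ \\ \hline
$i+j=n-1$, \ $j\geq1$, \ $i\neq j$ & $(i,j-1)$ & $1$ \\ \hline
$i+j=n-1$, \ $j=0$ & $(0,n-2)$ & $-1$ \\ \hline
$i+j=n-1$, \ $i=j$ & $(i-1,i-1)$ & $-1$ \\ \hline
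$i+j=n$, \ $i,j\geq1$ & $(i-1,j-1)$ & $-1$ if $i\neq j$, \ $-2$ if $i=j$ \\ \hline
\end{tabular}
\end{center}
\medskip
The assumption $n\geq4$ ensures that $r+s\geq1$ in the fourth row.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propD}]
We use the notation of the proof of Proposition \ref{prop:prescribed}, with $n=3$. The monomials of weight $p$ in $k[t_1,t_2]$ have degree $L\delta_1$ or $L\delta_2$ if $p$ is odd, and degree $L\delta_1$, $L\delta_2$ or $L\delta^{-1}$ if $p=2$. None of them has degree $L$ or $L\delta$. Adjoin $r$ variables of degree $L$ and $r'$ variables of degree $L\delta$. Lemma \ref{lem:curve} then gives a datum with
\[
h^0(C,L)=r,\qquad h^0(C,L\delta)=r',
\]
on a curve of genus $g\geq2$. Let $X=A$ and $Y=\widehat A$. By \eqref{eq:leray}, Lemma \ref{lem:cotangent} and Proposition \ref{prop:Lie},
\[
h^1(\OO_X)=g+h^0(\Lie\widehat A)=g+r,\qquad h^0(T_X)=h^0(T_C)+h^0(\Lie A)=r'.
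\]
In the same way, $h^1(\OO_Y)=g+r'$ and $h^0(T_Y)=r$.

The dimension of the Picard scheme is half of the first $l$-adic Betti number, for a prime $l\neq p$. By Lemma \ref{lem:equivalent}, this Betti number is the same for $X$, $Y$ and $P=(T\times E^2)/\Gamma$. The torsor $T$ is connected, because $H$ embeds in $\Pic(C)$. Moreover, $\Gamma$ has no non-zero invariants in $H^1(E^2,\Q_l)$, since its fixed points in $E^2$ form a finite set. Therefore
\[
H^1(P,\Q_l)=H^1(T,\Q_l)^\Gamma=H^1(C,\Q_l),
\]
and both Picard schemes have dimension $g$. For $r=0$ and $r'>0$, the Picard scheme of $X$ is reduced while that of $Y$ is not, and $X$ has non-zero vector fields while $Y$ has none.
\end{proof}

\end{document}
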